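\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\CCu}{\mathbf{Cu}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\cle}{\preccurlyeq}
\newcommand{\emb}{\hookrightarrow}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Isometric classification of homomorphisms]
{Isometric classification of homomorphisms from $C_0(0,1]$ to a C*-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It is shown that whenever the Cuntz pseudometric $d_W$ separates the stable approximate unitary equivalence classes of homomorphisms from $C_0(0,1]$ to a C*-algebra, it is equal to the distance between stable unitary orbits. This lowers the constant 4 in a theorem of Robert and Santiago to the optimal value 1, with no additional hypothesis, and answers their isometry question. In particular, Weyl's formula for the distance between unitary orbits holds in every C*-algebra of stable rank 1, as asked by Toms. The proof rests on a new Riesz interpolation theorem for Cuntz classes.
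\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with computing the distance between the unitary orbits of two homomorphisms from $C_0(0,1]$ to a C*-algebra $A$. We identify such a homomorphism $\phi$ with the positive contraction $\phi(\id)$. For $a,b\in A^+$, let $d_U(a,b)$ be the infimum of $\|uau^*-b\|$ over the unitaries $u\in (A\otimes\K)^\sim$. In \cite{ciuperca-elliott}, Ciuperca and Elliott introduce a pseudometric that depends only on the maps induced on the Cuntz semigroup:
\begin{equation}\label{defdW}
d_W(a,b)=\inf\{r>0\mid e_{t+r}(a)\cle e_t(b)\hbox{ and }e_{t+r}(b)\cle e_t(a)\hbox{ for all }t\geq 0\}.
\end{equation}
Here $e_t(a)=(a-t)_+$, and $\cle$ is Cuntz comparison. One always has $d_W\leq d_U$. For matrices, $d_W$ is the optimal matching distance between the eigenvalues, and $d_U=d_W$ is a classical theorem of Weyl.

Ciuperca and Elliott prove that $d_U\leq 8d_W$ if $A$ has stable rank 1. Robert and Santiago show in \cite[Theorem 1]{robert-santiago} that conditions (I) and (II) below are equivalent, and that they imply $d_U\leq 4d_W$. In \cite[Section 4.2]{robert-santiago} they ask whether (I) implies $d_U=d_W$; they attribute the stable rank 1 case of this question to Toms. Our main result is that it does.

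\begin{theorem}\label{main}
For any C*-algebra $A$, the three conditions below are equivalent.

(I) $d_U(x^*x+e,xx^*+e)=0$ whenever $x\in A$ and $e\in A$ is a positive contraction with $ex=xe=x$.

(II) For $a,b\in A^+$, $d_W(a,b)=0$ implies $d_U(a,b)=0$.

(III) $d_U(a,b)=d_W(a,b)$ for all $a,b\in A^+$.
\end{theorem}

The equality (III) was known in several special cases. Robert and Santiago obtain it for inductive limits of algebras $C(X_i)\otimes\K$ with $\dim X_i\leq 2$ and $\check H^2(X_i)=0$ \cite[Proposition 5]{robert-santiago}, and Cheong for unital one-dimensional NCCW complexes (see \cite[Remark 3.3]{jst}). Jacelon, Strung, and Toms \cite{jst} prove it for inductive limits of Razak blocks, and for elements with spectrum $[0,1]$ in simple, separable, exact, $\mathcal Z$-stable algebras of stable rank 1. Elliott and Liu \cite{elliott-liu} prove it for algebras that have both stable rank 1 and real rank 0. To our knowledge, 4 has remained the best constant for general algebras of stable rank 1.

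We deduce Theorem \ref{main} from the estimate of Robert and Santiago and the following result. Let $\Sigma(A)$ denote the set of $x\in\Cu(A)$ such that $x\leq [a]$ for some $a\in A^+$.

\begin{theorem}\label{riesz}
Suppose that $A$ has the property (I). If $x_1,x_2,y_1,y_2\in\Sigma(A)$ satisfy $x_i\leq y_j$ for all $i,j$, then there is $z\in \Sigma(A)$ such that $x_i\leq z\leq y_j$ for all $i,j$.
\end{theorem}

For stable rank 1 this is a theorem of Antoine, Perera, Robert, and Thiel \cite[Theorem 3.5]{aprt}, which builds on \cite{thiel}. Their proof stabilizes the algebra and then adjoins a multiplier projection. The property (I) passes neither to matrix algebras nor to unitizations (see \cite[Section 4]{robert-santiago}), so a different argument is needed here. Interpolation of Riesz type already figures in the work of Elliott and Liu on the real rank 0 case.

Let $\widetilde d_U$ be defined like $d_U$, but with the unitaries taken in the unitization $A^\sim$. The same method identifies the algebras in which $d_W$ computes this distance.

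\begin{theorem}\label{unstable}
We have $\widetilde d_U=d_W$ on $A^+$ if and only if (I) holds with $\widetilde d_U$ in place of $d_U$. This is the case if $A$ has stable rank 1, and also if $A$ is unital and has the property (I).
\end{theorem}

The last section deals with the existence of homomorphisms. The bijection in the following theorem was obtained in \cite[Theorem 2]{robert-santiago} assuming (I) for $(A\otimes\K)^\sim$. We only need (I) for the ideal $A\otimes \K$.

\begin{theorem}\label{bijection}
Suppose that $A\otimes\K$ has the property (I). Then $\Cu(A)$ has Riesz interpolation and weak cancellation. If $h_A\in A^+$ is strictly positive, then $\phi\mapsto\Cu(\phi)$ induces an isometric bijection from the stable approximate unitary equivalence classes of homomorphisms $C_0(0,1]\to A$, with the metric $d_U$, onto the $\CCu$-morphisms $\alpha\colon\Cu(C_0(0,1])\to\Cu(A)$ such that $\alpha([\id])\leq[h_A]$, with the metric $d_W$.
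\end{theorem}

\section{Preliminary definitions and results}
Here we fix notation and put the property (I) in the form in which it will be applied.

\subsection{Relations on positive elements.}
For $a\in A^+$ let $\Her(a)=\overline{aAa}$. Given $a,b\in A^+$, we write

(i) $a\sim b$ if $a=x^*x$ and $b=xx^*$ for some $x\in A$,

(ii) $a\emb b$ if $a\sim a'$ for some $a'\in\Her(b)$,

(iii) $a\cle b$ if $x_n^*bx_n\to a$ for some $x_n\in A$, and $a\sim_{Cu}b$ if $a\cle b\cle a$,

(iv) $a\lhd b$ if $ab=ba=a$.

\noindent
These relations do not change when $A$ is regarded as a corner of $M_2(A)$ or of $A\otimes\K$. An expression such as $a,b\cle c,d$ stands for all four comparisons.

For $t>0$, let $g_t$ be the function that is $0$ on $[0,t/2]$, is $1$ on $[t,\infty)$, and is linear in between. Thus
\[
e_t(a)\lhd g_t(a)\lhd g_{t/2}(a)\quad\hbox{and}\quad \Her(g_t(a))=\Her(e_{t/2}(a)).
\]
If $f$ is a positive contraction and $a\lhd f$, then $f$ is a unit for $\Her(a)$, $a\leq\|a\|f$, and $a\in\Her(e_t(f))$ for $0\leq t<1$. The following facts are standard (for (R3) and (R4), see \cite[Section 2]{rordam}).

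(R1) If $a\sim b$, the polar decomposition yields an isomorphism $\theta\colon\Her(a)\to\Her(b)$ such that $\theta(a)=b$ and $\theta(h)\sim h$ for all positive $h$. Hence $\sim$ and $\emb$ are transitive. When we replace $a$ by $b$, the elements of $\Her(a)$ are understood to be carried along by $\theta$.

(R2) If $x\in A^\sim$ then $xax^*\sim a^{1/2}x^*xa^{1/2}$, and so $xax^*\emb a$. If $a\in\Her(b)$ then $xax^*\in\Her(xbx^*)$.

(R3) If $a\emb b$ then $a\cle b$. If $a\cle b$ and $\epsilon>0$, then $e_\epsilon(a)\emb e_\delta(b)$ for all sufficiently small $\delta>0$.

(R4) If $\|a-b\|<\epsilon$ then $e_\epsilon(a)\cle b$. Also, $a+b\cle a\oplus b$.

\subsection{The Cuntz semigroup and the pseudometrics.}
We denote by $[a]\in\Cu(A)$ the Cuntz class of $a\in(A\otimes\K)^+$, and refer to \cite{cei} for the category $\CCu$. Increasing sequences in $\Cu(A)$ have suprema. We have $[a]=\sup_{\epsilon>0}[e_\epsilon(a)]$, and $x\ll[a]$ if and only if $x\leq[e_\epsilon(a)]$ for some $\epsilon>0$. For two morphisms $\alpha,\beta\colon \Cu(C_0(0,1])\to\Cu(A)$, the number $d_W(\alpha,\beta)$ is defined as in \eqref{defdW}, comparing the classes $\alpha([e_t])$ and $\beta([e_t])$.

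In every C*-algebra we have $d_U(x^*x,xx^*)=0$ and
\begin{equation}\label{easy}
d_W(a,b)\leq d_U(a,b)\leq\|a-b\|;
\end{equation}
see \cite[Section 2.1 and Lemma 1]{robert-santiago}. Moreover, if $f$ is a positive contraction, then
\begin{equation}\label{zero}
p\sim q\ \hbox{ and }\ p,q\lhd f\quad\Longrightarrow\quad d_W(f+p,f+q)=0.
\end{equation}
Indeed, $e_t(f+p)=e_t(f)+p\sim_{Cu}e_t(f)$ for $0\leq t<1$, while $e_t(f+p)=e_{t-1}(p)$ for $t\geq 1$.

We will use \cite[Theorem 1]{robert-santiago}: conditions (I) and (II) are equivalent, and they imply
\begin{equation}\label{four}
d_U(a,b)\leq 4d_W(a,b)\quad\hbox{for all }a,b\in A^+.
\end{equation}
(It is stated there for contractions, but both pseudometrics are homogeneous.) Of \eqref{four} we only need the following qualitative consequence.

\begin{lemma}\label{sequences}
Suppose that $A$ has the property (I). Let $(a_n)$ and $(b_n)$ be bounded sequences in $A^+$ with $d_W(a_n,b_n)\to0$. Then there are $x_n\in A$ such that $\|x_n^*x_n-a_n\|\to0$ and $\|x_nx_n^*-b_n\|\to 0$.
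\end{lemma}
\begin{proof}
By \eqref{four} there are unitaries $u_n\in(A\otimes\K)^\sim$ with $\|u_na_nu_n^*-b_n\|\to0$. The elements $x_n=b_n^{1/4}u_na_n^{1/4}$ belong to $A$ and satisfy $\|x_n-u_na_n^{1/2}\|\to0$.
\end{proof}

\subsection{The sequence algebra.}
Let $A_\infty=\ell^\infty(A)/c_0(A)$, which contains $A$ as the constant sequences. Using an approximate unit of $A$, one sees that for every finite subset of $A_\infty$ there is a positive contraction in $A_\infty$ that acts as a unit on it. From (R4) we get the following.

(R5) If $a\cle b$ in $A_\infty$, $(a_n)$ and $(b_n)$ are positive lifts of $a$ and $b$, and $\epsilon>0$, then $e_\epsilon(a_n)\cle b_n$ for all large $n$. In particular, $A$ and $A_\infty$ induce the same Cuntz comparison on $A^+$.

\begin{lemma}\label{move}
Suppose that $A$ has the property (I). Let $f,p,q\in A_\infty^+$, with $f$ a contraction, $p\sim q$, and $p,q\lhd f$. Then there is an automorphism $\theta$ of $\Her(f)\subseteq A_\infty$ such that
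\[
\theta(f)=f,\quad\theta(p)=q,\quad\hbox{and}\quad\theta(h)\sim h\hbox{ for all }h\in\Her(f)^+.
\]
\end{lemma}
\begin{proof}
Let $(a_n)$ and $(b_n)$ be positive lifts of $f+p$ and $f+q$, and let $\eta>0$. By \eqref{zero} and (R5), for all large $n$ we have
\[
e_{(k+2)\eta}(a_n)\cle e_{k\eta}(b_n)\quad\hbox{and}\quad e_{(k+2)\eta}(b_n)\cle e_{k\eta}(a_n),\qquad k=0,1,\dots
\]
(only finitely many $k$ need to be considered, since the lifts are bounded). These comparisons give $d_W(a_n,b_n)\leq3\eta$. Hence $d_W(a_n,b_n)\to0$, and $f+p\sim f+q$ by Lemma \ref{sequences}. Both elements generate the hereditary subalgebra $\Her(f)$. So (R1) provides an automorphism $\theta$ of $\Her(f)$ with $\theta(f+p)=f+q$ and $\theta(h)\sim h$ for $h\geq 0$. Since $p=e_1(f+p)$ and $q=e_1(f+q)$, we get $\theta(p)=q$, and then $\theta(f)=f$.
\end{proof}

We will refer to an application of $\theta$ as \emph{moving $p$ to $q$ under $f$}.

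\section{Proofs of Theorems 1 and 2}
Throughout this section $A$ has the property (I).

\subsection{Proof of Theorem \ref{riesz}}
Given $a,b\cle c,d$, we construct an interpolating element in two stages. The first produces an element that dominates $b$ only up to an error $m$, where $m$ fits in $d$ alongside $b$. The second removes the error by a small perturbation.

\begin{lemma}\label{first}
Let $a,b,c,d\in A_\infty^+$ satisfy $a,b\cle c,d$, and let $\epsilon>0$. Then there are $z,m\in A_\infty^+$ such that
\[
e_\epsilon(a)\cle z\cle c,d,\qquad e_\epsilon(b)\cle z\oplus m,\qquad e_\epsilon(b)\oplus m\cle d.
\]
\end{lemma}
\begin{proof}
By (R3) there is $\delta>0$ such that $e_{\epsilon/2}(a),g_\epsilon(b)\emb e_\delta(c),e_\delta(d)$. Choose $a_1,b_0,b_1$ in $\Her(e_\delta(c))$ with
\[
a_1\sim e_{\epsilon/2}(a),\quad b_0\sim e_\epsilon(b),\quad b_1\sim g_\epsilon(b),\quad b_0\lhd b_1.
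\]
There is also $b_1'\in\Her(e_\delta(d))$ with $b_1'\sim b_1$. Move $b_1'$ to $b_1$ under a positive contraction that is a unit for $c$ and $d$, and replace $d$ by its image. We then have $b_1\in\Her(e_\delta(d))$. Set
\[
c_1=g_\delta(c),\quad c_2=g_{\delta/2}(c),\qquad d_1=g_\delta(d),\quad d_2=g_{\delta/2}(d),\quad d_3=g_{\delta/4}(d).
\]
Thus $a_1,b_1\lhd c_1\lhd c_2$, $\ b_1\lhd d_1\lhd d_2\lhd d_3$, and $a_1\emb d_1$. Set
\[
k=d_2-b_1,\qquad h=c_1+k,\qquad m=d_3-d_1.
\]
The elements $k$ and $m$ are positive and orthogonal to $b_0$, and $k\lhd d_3$. Since $b_0+m\in\Her(d)$, we already have $e_\epsilon(b)\oplus m\cle d$. Notice also that $h\geq c_1$, and that $h\geq d_2$ because $c_1\geq b_1$.

Let us find a copy of $d_1$ in $\Her(h)$ whose hereditary subalgebra almost contains $a_1$. We have $a_1\in\Her(h)$, $d_1\in\Her(e_{1/2}(d_2))$, and $d_2\cle h$. So for $\eta>0$ small enough, the element $a_2=g_{2\eta}(h)a_1g_{2\eta}(h)$ satisfies $\|a_1-a_2\|<\epsilon/2$, and there is $d'\in\Her(e_\eta(h))$ with $d'\sim d_1$. From $a_2\emb a_1\emb d_1$ we get $a_2'\in\Her(d')$ with $a_2'\sim a_2$. Both $a_2$ and $a_2'$ lie in $\Her(e_\eta(h))$. Move $a_2'$ to $a_2$ under $g_\eta(h)$, and replace $d'$ by its image. We now have
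\[
d'\sim d_1,\qquad d'\in\Her(h),\qquad a_2\in\Her(d').
\]

Write $d'=z'+s'$, where
\[
z'=(d')^{1/2}c_2(d')^{1/2},\qquad s'=(d')^{1/2}(1-c_2)(d')^{1/2}.
\]
Clearly $z'\cle c,d$. Since $a_1\lhd c_2$, we have $\|a_1-c_2^{1/2}a_2c_2^{1/2}\|<\epsilon/2$. By (R4) and (R2),
\[
e_\epsilon(a)\sim e_{\epsilon/2}(a_1)\cle c_2^{1/2}a_2c_2^{1/2}\cle c_2^{1/2}d'c_2^{1/2}\sim z'.
\]
Let $x=(1-c_2)^{1/2}$. Then $xc_1=0$, and so $xhx=xkx$. By (R2), $s'\sim xd'x\in\Her(xkx)$, whence $s'\emb k$. Transferring the decomposition of $d'$ to $d_1$ by (R1), we obtain positive elements $z$ and $s$ such that
\[
d_1=z+s,\qquad e_\epsilon(a)\cle z\cle c,d,\qquad s\emb k.
\]

It remains to prove that $e_\epsilon(b)\cle z\oplus m$. Choose $s''\in\Her(k)$ with $s''\sim s$. Then $s,s'',b_0\lhd d_3$ and $b_0s''=0$. Move $s''$ to $s$ under $d_3$, and let $b'$ be the image of $b_0$. Then $b'\lhd d_3$ and $b's=0$. Since $d_3=z+s+m$, it follows that
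\[
e_\epsilon(b)\sim b'=(b')^{1/2}d_3(b')^{1/2}=(b')^{1/2}(z+m)(b')^{1/2}\cle z\oplus m.\qedhere
\]
\end{proof}

\begin{lemma}\label{second}
Let $b,c,d,z,m\in A_\infty^+$ satisfy
\[
b\cle c,\qquad z\cle c,d,\qquad b\cle z\oplus m,\qquad b\oplus m\cle d.
\]
Then for every $\epsilon>0$ there is $w\in A_\infty^+$ such that $e_\epsilon(b),e_\epsilon(z)\cle w\cle c,d$.
\end{lemma}
\begin{proof}
Set $b_1=e_\epsilon(b)$ and choose $0<\delta\leq\epsilon$ such that $b_1\emb e_\delta(z)\oplus e_\delta(m)$. An element of $M_2(A_\infty)$ implementing this relation has zero second column. If $x_1,x_2$ are the entries of its first column, then $r=x_1^*x_1$ and $s=x_2^*x_2$ satisfy
\[
b_1=r+s,\qquad r\emb e_\delta(z),\qquad s\emb e_\delta(m).
\]
Set $z_1=g_\delta(z)$, so that $r\sim r'\lhd z_1$ for some $r'$. By (R3) there is $\eta>0$ such that
\[
b_1,z_1\emb e_\eta(c),\qquad z_1\emb e_\eta(d),\qquad b_1\oplus e_\delta(m)\emb e_\eta(d).
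\]
Replace $b_1$ and $z_1$ by equivalent elements of $\Her(e_\eta(c))$, carrying along $r$, $s$, and $r'$. Then move $r'$ to $r$ under $g_\eta(c)$, and replace $z_1$ by its image. We now have
\[
b_1,z_1\in\Her(c),\qquad b_1=r+s,\qquad r\lhd z_1.
\]

Choose $v$ with $v^*v=z_1$ and $vv^*\in\Her(e_\eta(d))$, and set $k=vb_1v^*\in\Her(e_\eta(d))$. Since $k\emb b_1$, we have $k\oplus s\emb e_\eta(d)$. So there are orthogonal elements $k',s'\in\Her(e_\eta(d))$ with $k'\sim k$ and $s'\sim s$. Move $k'$ to $k$ under $g_\eta(d)$. The image of $s'$ is equivalent to $s$ and orthogonal to $k$. Hence there is $y$ such that
\[
y^*y=s,\qquad yy^*\in\Her(d),\qquad y^*ky=0.
\]
The last equation implies that $y^*vb_1=0$.

For $\lambda>0$ set $w=(v+\lambda y)^*(v+\lambda y)$. We have
\[
w\leq2(z_1+\lambda^2s)\in\Her(c),\qquad w\sim(v+\lambda y)(v+\lambda y)^*\leq2(vv^*+\lambda^2yy^*)\in\Her(d).
\]
Thus $w\cle c,d$. Fix $\lambda$ so small that $\|w-z_1\|<1/2$. Then $e_\epsilon(z)\cle e_{1/2}(z_1)\cle w$. Finally, from $y^*vb_1=0$ and $r\leq\|r\|z_1$ we get, for some $\mu>0$,
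\[
b_1wb_1=b_1(z_1+\lambda^2s)b_1\geq\mu\, b_1(r+s)b_1=\mu\, b_1^3.
\]
Therefore $e_\epsilon(b)\sim b_1\cle w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
Let $L=\{x\in\Cu(A)\mid x\leq y_1,y_2\}$, and let $L'$ be the set of all $x'$ such that $x'\ll x$ for some $x\in L$. As in \cite[Lemma 3.2]{aprt}, it suffices to show that $L'$ is upward directed. Indeed, $x_1$ and $x_2$ are suprema of increasing sequences in $L'$. Directedness yields an increasing sequence in $L'$ that dominates both of them term by term, and its supremum is the required $z$.

Let $x',x''\in L'$. There are $a,b,c,d\in A^+$ such that
\[
x'\ll[a],\quad x''\ll[b],\quad a,b\cle c,d,\quad[c]\leq y_1,\quad[d]\leq y_2.
\]
To see this, first cut down representatives of elements of $L$ lying far above $x'$ and $x''$, and then cut down representatives of $y_1$ and $y_2$, using (R3). Since all these classes belong to $\Sigma(A)$, the four cut-downs are equivalent to elements of $A$, again by (R3).

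Choose $\epsilon>0$ such that $x'\ll[e_{4\epsilon}(a)]$ and $x''\ll[e_{4\epsilon}(b)]$. Let $z,m\in A_\infty^+$ be given by Lemma \ref{first}, and choose $0<\epsilon'\leq\epsilon$ with $e_{2\epsilon}(a)\cle e_{\epsilon'}(z)$. Lemma \ref{second}, applied with $e_\epsilon(b)$ and $\epsilon'$ in place of $b$ and $\epsilon$, gives $w\in A_\infty^+$ such that
\[
e_{2\epsilon}(a),e_{2\epsilon}(b)\cle w\cle c,d.
\]
Choose $\eta>0$ with $e_{3\epsilon}(a),e_{3\epsilon}(b)\cle e_\eta(w)$, and let $(w_n)$ be a positive lift of $w$. By (R5), for $n$ large we have
\[
e_{4\epsilon}(a),e_{4\epsilon}(b)\cle e_\eta(w_n)\cle c,d
\]
in $A$. Thus $x',x''\ll[e_\eta(w_n)]\in L$. For $\eta'>\eta$ close enough to $\eta$, the class $[e_{\eta'}(w_n)]$ is an upper bound of $x'$ and $x''$ in $L'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We prove a slightly more general statement, which will also give Theorem \ref{unstable}. The idea is to pass from $a$ to $b$ in many small steps. Each step exchanges two functions of a single positive element, so that its length is controlled by the functional calculus. The estimate \eqref{four} is applied only to pairs whose distance is zero or tends to zero, and so its constant is not felt.

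\begin{proposition}\label{largest}
Suppose that $A$ has the property (I). Let $\rho$ be a pseudometric on $A^+$ such that $\rho(a,b)\leq\|a-b\|$ for all $a,b\in A^+$ and $\rho(x^*x,xx^*)=0$ for all $x\in A$. Then $\rho\leq d_W$.
\end{proposition}
\begin{proof}
By Lemma \ref{sequences}, for bounded sequences in $A^+$ we have
\begin{equation}\label{continuity}
d_W(a_n,b_n)\to0\quad\Longrightarrow\quad\rho(a_n,b_n)\to0.
\end{equation}
In particular, $\rho$ vanishes wherever $d_W$ does.

Let $a,b\in A^+$ and $r>d_W(a,b)$. Let $N$ be an even positive integer, set $\delta=r/N$, and choose an integer $M$ with $M\delta\geq\|a\|,\|b\|$. Consider the set $P=\{0,\dots,N\}\times\{0,\dots,M\}$ with the partial order
\[
(j,k)\leq(j',k')\quad\Longleftrightarrow\quad k-k'\geq|j-j'|.
\]
On its first and last columns define
\[
z_{(0,k)}=e_{k\delta}(a),\qquad z_{(N,k)}=e_{k\delta}(b).
\]
Since $d_W(a,b)<N\delta$, the map $p\mapsto[z_p]$ is order preserving on the union of these two columns. We extend it, one point at a time, to an order preserving map on $P$ with values below $[a+b]$. At a new point $p$ we need a class that lies above $0$ and the values already assigned to points below $p$, and that lies below $[a+b]$ and the values already assigned to points above $p$. Each of these finitely many lower bounds is below each of the upper bounds, so repeated use of Theorem \ref{riesz} provides such a class. Let $z_p\in(A\otimes\K)^+$ represent it.

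Going through $P$ from the bottom up and using (R3), choose $0<\epsilon_q\leq\delta$ for each $q\in P$ such that
\[
g_{\epsilon_p}(z_p)\emb e_{\epsilon_q}(z_q)\quad\hbox{whenever }p<q.
\]
Since $z_p\cle a+b$, there are positive contractions $h_p\in A$ with $h_p\sim g_{\epsilon_p}(z_p)$. By (R1),
\begin{equation}\label{nested}
p<q\quad\Longrightarrow\quad h_p\sim h'\lhd h_q\hbox{ for some }h'\in A^+.
\end{equation}
Put $h_{(j,k)}=0$ for $k>M$. For all $k\geq0$ and $0\leq s<1$ we have
\begin{equation}\label{ends}
e_{(k+1)\delta}(a)\cle e_s(h_{(0,k)})\cle e_{k\delta}(a),\qquad e_{(k+1)\delta}(b)\cle e_s(h_{(N,k)})\cle e_{k\delta}(b).
\end{equation}

Next we attach a positive element $c_j$ to each pair of adjacent columns. Fix $0\leq j<N$. Let $p_k$ be whichever of $(j,k)$ and $(j+1,k)$ has two coordinates of the same parity. Then $p_0>p_1>\dots>p_M$. By \eqref{nested} and (R1), we can successively choose $h_k'\in A^+$ such that $h_k'\sim h_{p_k}$ and $h_M'\lhd\dots\lhd h_1'\lhd h_0'$. Set $c_j=\sum_{k=0}^Mh_k'$. The summands commute, and $e_{k+s}(c_j)=e_s(h_k')+\sum_{l>k}h_l'$ for $k\leq M$ and $0\leq s<1$. The last sum belongs to $\Her(e_s(h_k'))$. Hence
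\begin{equation}\label{levels}
e_{k+s}(c_j)\sim_{Cu}e_s(h_{p_k})\quad\hbox{for all integers }k\geq0\hbox{ and all }0\leq s<1,
\end{equation}
both sides being $0$ if $k>M$.

For $i=0,1$, let $f_i$ be the continuous function on $[0,\infty)$ with $f_i(0)=0$ whose slope on $[k,k+1]$ is $2\delta$ if $k\equiv i\pmod 2$, and is $0$ otherwise. Write $t\geq0$ as $t=2\delta(l+s)$, with $l$ an integer and $0\leq s<1$. Then $f_i(\xi)>t$ if and only if $\xi>2l+i+s$. So \eqref{levels} gives
\begin{equation}\label{column}
e_t(f_i(c_j))\sim_{Cu}e_s(h_{(j',2l+i)}),\quad\hbox{where }j'\in\{j,j+1\}\hbox{ and }j'\equiv i\pmod 2.
\end{equation}
Thus the classes $[e_t(f_i(c_j))]$ depend only on the column $j'$.

Set $F_j=(f_0-\delta)_+$ for $j$ even, and $F_j=f_1$ for $j$ odd. It follows from \eqref{column} that
\[
d_W(F_j(c_{j-1}),F_j(c_j))=0\quad\hbox{for }0<j<N,
\]
and so $\rho$ also vanishes on these pairs. On the other hand, $0\leq f_0-f_1\leq2\delta$ and $f_1\geq 0$, whence $|F_j-F_{j+1}|\leq\delta$. Therefore
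\[
\rho(F_j(c_j),F_{j+1}(c_j))\leq\delta\quad\hbox{for }0\leq j<N.
\]
Setting $a_N=F_0(c_0)$ and $b_N=F_N(c_{N-1})$, we conclude that
\begin{equation}\label{total}
\rho(a_N,b_N)\leq N\delta=r.
\end{equation}

Finally, \eqref{ends} and \eqref{column} show that
\[
e_{(2l+1)\delta}(a)\cle e_t(f_0(c_0))\cle e_{2l\delta}(a)\quad\hbox{for }2l\delta\leq t<(2l+2)\delta.
\]
Hence $d_W(a,f_0(c_0))\leq2\delta$, and so $d_W(a,a_N)\leq3\delta=3r/N$. Since $N$ is even, the same argument gives $d_W(b,b_N)\leq3r/N$. In particular, $\|a_N\|$ and $\|b_N\|$ are bounded independently of $N$. By \eqref{continuity}, $\rho(a,a_N)\to0$ and $\rho(b,b_N)\to0$ as $N\to\infty$. Together with \eqref{total}, this gives $\rho(a,b)\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (I) holds, then Proposition \ref{largest} applies to $\rho=d_U$, and with \eqref{easy} it gives (III). It is clear that (III) implies (II), and (II) implies (I) by \eqref{zero}.
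\end{proof}

\section{Unitary orbits in the unitization}
\subsection{Proof of Theorem \ref{unstable}}
Let us call (I$'$) the condition (I) with $\widetilde d_U$ in place of $d_U$. Since $uau^*\sim a$ for every unitary $u\in A^\sim$, we have $d_W\leq d_U\leq\widetilde d_U$. So (I$'$) implies (I). The converse is false, by the example in \cite[Section 4.1]{robert-santiago}.

\begin{proof}[Proof of Theorem \ref{unstable}]
If $\widetilde d_U=d_W$, then (I$'$) holds by \eqref{zero}. Suppose conversely that (I$'$) holds. Applying the function $e_1$ to $x^*x+e$ and $xx^*+e$, we get $\widetilde d_U(x^*x,xx^*)=0$ for every $x$ that has a positive contraction $e\in A$ as a unit. Such elements are dense, since any $x$ is the limit of $g_t(h)xg_t(h)$ as $t\to0$, where $h=x^*x+xx^*$. Hence $\widetilde d_U(x^*x,xx^*)=0$ for all $x\in A$, and Proposition \ref{largest} gives $\widetilde d_U=d_W$.

Suppose that $A$ has stable rank 1. The proof of \cite[Proposition 4 (i)]{robert-santiago} in fact establishes (I$'$); we recall it. Given $x$ and $e$ as in (I), the hereditary subalgebra $D=\{y\in A\mid ey=ye=y\}$ contains $x$ and has stable rank 1. So $x$ is a limit of invertible elements $x_n\in D+\C1\subseteq A^\sim$. The unitaries $u_n=x_n|x_n|^{-1}$ commute with $e$ and satisfy $u_nx_n^*x_nu_n^*=x_nx_n^*$. Thus $u_n(x^*x+e)u_n^*\to xx^*+e$.

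Suppose now that $A$ is unital and has the property (I), and let $x\in A$. By \eqref{zero} and Lemma \ref{sequences}, there are $y_n\in A$ with $y_n^*y_n\to1+x^*x$ and $y_ny_n^*\to1+xx^*$. For $n$ large, $y_n$ is invertible, and the unitaries $u_n=y_n|y_n|^{-1}$ satisfy $u_nx^*xu_n^*\to xx^*$. So Proposition \ref{largest} again applies to $\widetilde d_U$.
\end{proof}

The stable rank 1 argument only uses that every hereditary subalgebra $D$ lies in the closure of the invertible elements of $D+\C1$. Hence $\widetilde d_U=d_W$ also holds in the algebras that almost have stable rank 1 in the sense of \cite{robert}.

\subsection{Selfadjoint elements}
In the unital case, Weyl's theorem takes the following form.

\begin{corollary}
A unital C*-algebra $A$ has the property (I) if and only if
\[
\inf_{u\in U(A)}\|uau^*-b\|=\inf\{r>0\mid e_{t+r}(a)\cle e_t(b)\hbox{ and }e_{t+r}(b)\cle e_t(a)\hbox{ for all }t\in\R\}
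\]
for all selfadjoint $a,b\in A$. In particular, this formula holds if $A$ has stable rank 1.
\end{corollary}
\begin{proof}
Neither side changes when the same real scalar is added to $a$ and $b$, so it is enough to consider positive elements. For these, $e_t(a)$ and $e_t(b)$ are invertible when $t<0$, and the right side is $d_W(a,b)$. Now apply Theorem \ref{unstable}.
\end{proof}

\section{Classification by the functor $\Cu(\cdot)$}
Recall that $\Cu(A)$ has weak cancellation if $x+z\ll y+z$ implies $x\leq y$. This is known when $A$ has stable rank 1 \cite[Theorem 4.3]{rordam-winter}, and more generally when $(A\otimes\K)^\sim$ has the property (I) \cite[Proposition 3]{robert-santiago}. To prove Theorem \ref{bijection} we must do without the unit. The next lemma allows us to cancel a positive element at the cost of a thin spectral slice of it.

For $c\in A^+$ and $0\leq s<t$, let $c(s,t)$ denote the Cuntz class of $f(c)$, where $f\geq 0$ is any continuous function that is nonzero exactly on $(s,t)$.

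\begin{lemma}\label{slice}
Let $A$ be stable and have the property (I). Let $c\in A^+$, $x,y\in\Cu(A)$, and $0\leq s\leq t<t'$. If $x+[e_t(c)]\leq y+[e_s(c)]$, then $x\leq y+c(s,t')$.
\end{lemma}
\begin{proof}
By stability we may assume that $x=[a]$ and $y=[b]$, with $a,b\in A^+$ and $bc=0$. Set $h=b+e_s(c)$ and $g=g_{t'-t}(e_t(c))$, and let $\epsilon>0$. For $\eta>0$ small enough we have $g\in\Her(e_\eta(h))$ and, by (R3), $e_\epsilon(a)\oplus g\emb e_\eta(h)$. So $\Her(e_\eta(h))$ contains orthogonal elements $a'\sim e_\epsilon(a)$ and $g'\sim g$. In $A_\infty$, move $g'$ to $g$ under $g_\eta(h)$. The image $a''$ of $a'$ lies in $\Her(h)$ and is orthogonal to $g$. By (R2),
\[
e_\epsilon(a)\sim a''=(1-g)a''(1-g)\cle(1-g)h(1-g)=b+(1-g)^2e_s(c).
\]
The class of the last element is $y+c(s,t')$. Use (R5) and let $\epsilon\to0$.
\end{proof}

\begin{proposition}\label{cancellation}
If $A\otimes\K$ has the property (I), then $\Cu(A)$ has weak cancellation.
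\end{proposition}
\begin{proof}
We may assume that $A$ is stable. Let $x+[c]\ll[b]+[c]$, where $b,c\in A^+$ and $bc=0$. There is $\delta>0$ such that $x+[c]\leq[e_\delta(b)]+[e_\delta(c)]$. Setting $y=[e_\delta(b)]$ and rescaling $c$, we have
\begin{equation}\label{gap}
x+[c]\leq y+[e_6(c)].
\end{equation}
Since $c(1,5)\leq c(0,3)+c(2,5)$, it follows that
\[
x+c(1,5)+[e_3(c)]\leq x+[c]+c(2,5)\leq y+[e_6(c)]+c(2,5)\leq y+[e_2(c)].
\]
By Lemma \ref{slice},
\begin{equation}\label{thin}
x+c(1,5)\leq y+c(2,4).
\end{equation}

Let us find a positive contraction $p\in A$ such that
\begin{equation}\label{p}
c(1,5)\leq[p]\quad\hbox{and}\quad y+p(0,1)\leq[b].
\end{equation}
For this we borrow a construction from the proof of \cite[Proposition 3]{robert-santiago}. Set $f=g_1(e_5(c))$ and $e=g_\delta(b)+f$. The contraction $e$ is a unit for $e_\delta(b)+e_6(c)$. Let $q$ be a function of $c$ as in the definition of $c(1,5)$. Then $qf=0$ and $q+f\in\Her(e_1(c))$. By \eqref{gap} and (R3), $q+f\emb e_\delta(b)+e_6(c)$. Hence there are $v\in A$ and $q'\sim q$ such that
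\[
v^*v=f,\qquad vv^*\lhd e,\qquad q'\lhd e,\qquad q'v=0.
\]
The element $w=v+(1-e)^{1/2}\in A^\sim$ satisfies $w^*w=1-g_\delta(b)$ and $q'w=0$. So $p=1-ww^*$ is a positive contraction in $A$ with $q'\lhd p$. Moreover,
\[
p-p^2=w(1-w^*w)w^*\sim g_\delta(b)-g_\delta(b)^2,
\]
and the last element is orthogonal to $e_\delta(b)$. This proves \eqref{p}.

We have $c(2,4)\ll c(1,5)\leq[p]$. By the almost algebraic order property of Cuntz semigroups \cite[Lemma 7.1]{rordam-winter}, there is $z\in\Cu(A)$ such that $c(2,4)+z\leq[p]\leq c(1,5)+z$. Adding $z$ to \eqref{thin}, we get $x+[p]\leq y+[p]$. Lemma \ref{slice}, with $s=t=0$ and $t'=1$, now gives $x\leq y+p(0,1)\leq[b]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bijection}]
Riesz interpolation is Theorem \ref{riesz} for $A\otimes\K$, and weak cancellation is Proposition \ref{cancellation}. Weak cancellation makes $d_W$ a metric on the $\CCu$-morphisms \cite[Proposition 2]{robert-santiago}. The property (I) passes to hereditary subalgebras \cite[Proposition 4 (iii)]{robert-santiago}, so it holds in $A$. By Theorem \ref{main}, the map induced by $\phi\mapsto\Cu(\phi)$ is an isometry.

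By \cite[Theorem 4]{robert-santiago}, every morphism $\alpha$ with $\alpha([\id])\leq[h_A]$ is a $d_W$-limit of morphisms $\Cu(\phi_n)$. The sequence $(\phi_n(\id))$ is then Cauchy for $d_U$. Under (I), the set $A^+$ is complete for $d_U$ \cite[Corollary 2 (ii)]{robert-santiago}. So this sequence has a limit in $A^+$, which is necessarily a contraction. The corresponding homomorphism $\phi$ satisfies $d_W(\Cu(\phi),\alpha)=0$, that is, $\Cu(\phi)=\alpha$.
\end{proof}

We do not know whether the surjectivity in Theorem \ref{bijection} persists when (I) is assumed only for $A$.

\begin{thebibliography}{99}

\bibitem{aprt}
R. Antoine, F. Perera, L. Robert, and H. Thiel, \emph{C*-algebras of stable rank one and their Cuntz semigroups}, Duke Math. J. \textbf{171} (2022), 33--99; arXiv:1809.03984.

\bibitem{ciuperca-elliott}
A. Ciuperca and G. A. Elliott, \emph{A remark on invariants for C*-algebras of stable rank one}, Int. Math. Res. Not. IMRN (2008), Art. ID rnm158.

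\bibitem{cei}
K. T. Coward, G. A. Elliott, and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for C*-algebras}, J. Reine Angew. Math. \textbf{623} (2008), 161--193.

\bibitem{elliott-liu}
G. A. Elliott and Z. Liu, \emph{Distance between unitary orbits in C*-algebras with stable rank one and real rank zero}, J. Operator Theory \textbf{86} (2021), 299--316.

\bibitem{jst}
B. Jacelon, K. R. Strung, and A. S. Toms, \emph{Unitary orbits of self-adjoint operators in simple $\mathcal Z$-stable C*-algebras}, J. Funct. Anal. \textbf{269} (2015), 3304--3315; arXiv:1502.05272.

\bibitem{robert}
L. Robert, \emph{Remarks on $\mathcal Z$-stable projectionless C*-algebras}, Glasg. Math. J. \textbf{58} (2016), 273--277.

\bibitem{robert-santiago}
L. Robert and L. Santiago, \emph{Classification of C*-homomorphisms from $C_0(0,1]$ to a C*-algebra}, J. Funct. Anal. \textbf{258} (2010), 869--892. Numbering as in arXiv:0905.0680.

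\bibitem{rordam}
M. R\o rdam, \emph{On the structure of simple C*-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. \textbf{107} (1992), 255--269.

\bibitem{rordam-winter}
M. R\o rdam and W. Winter, \emph{The Jiang--Su algebra revisited}, J. Reine Angew. Math. \textbf{642} (2010), 129--155.

\bibitem{thiel}
H. Thiel, \emph{Ranks of operators in simple C*-algebras with stable rank one}, Comm. Math. Phys. \textbf{377} (2020), 37--76.

\end{thebibliography}

\end{document}
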